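# A short proof that the stable commutator lengths of recursively presented groups are the right-computable numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heuer proved that the finite values of stable commutator length on finitely generated, recursively presented groups are exactly the non-negative right-computable numbers. We give a short proof from the definitions. The main step is a lower bound, which we obtain by letting the relevant element act on the real line as a translation. No surfaces, van Kampen diagrams, small cancellation theory or Bavard duality are used.

## 1. Introduction

Write $[g,h]=ghg^{-1}h^{-1}$. The *stable commutator length* of $g\in G$ is

$$
\operatorname{scl}_G(g)=\inf\{\,L/N \;:\; N\ge 1,\ L\ge 0,\ g^N\text{ is a product of }L\text{ commutators in }G\,\},
$$

with $\inf\emptyset=\infty$. By subadditivity, this agrees with the usual definition as a limit [C].

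A group is *recursively presented* if it has a presentation with finitely many generators and a recursively enumerable set of relators. A real number $\alpha$ is *right-computable* if $\{q\in\mathbb Q:q>\alpha\}$ is recursively enumerable, and *computable* if this set is decidable. Let $\mathrm{SCL}^{\mathrm{rp}}$ be the set of finite values of scl on recursively presented groups.

**Theorem A** (Heuer [H, Theorem 1]). *The set $\mathrm{SCL}^{\mathrm{rp}}$ is the set of non-negative right-computable numbers. It contains every non-negative computable or algebraic number. It is closed under addition, but it contains numbers $\alpha>\beta$ with $\alpha-\beta\notin\mathrm{SCL}^{\mathrm{rp}}$.*

### Previous work

The difficulty is to realise a given number. Heuer takes a decreasing sequence $m_k/n_k$ and builds a small cancellation group on thirteen generators. Its $k$-th relator expresses $t^{n_k}$ in terms of the $2m_k$-th power of a commutator and three further commutators. The upper bound on $\operatorname{scl}(t)$ follows quickly.

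The matching lower bound takes up most of Sections 4 and 5 of [H]. Admissible surfaces are converted into van Kampen diagrams on surfaces. Their Euler characteristics are then estimated by a combinatorial Gauss–Bonnet formula, a case analysis of branch vertices, and a count that balances positive against negative cells. I know of no other proof of Theorem A.

Actions on the circle have been used to realise particular irrational values in finitely presented groups, by Zhuang [Z] and by Fournier-Facio and Lodha [FL]. Those papers compute scl on specific groups of homeomorphisms by classifying their quasimorphisms. They do not give the full spectrum.

### What is new

We keep Heuer's idea of making $t^{n_k}$ a power of a commutator. We choose the commutators differently, so that the lower bound has a direct proof.

**Theorem B.** *Let $(m_k,n_k)_{k\ge1}$ be any sequence of pairs of positive integers. Put $w_k=[x^{-k}yx^k,\,u]$ and*

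$$
G=\big\langle\, t,a,x,y,u \;\big|\; t^{n_k}=[w_k,a]^{2m_k}\quad(k\ge1)\,\big\rangle .
$$

*Then $\operatorname{scl}_G(t)=\inf_k m_k/n_k$.*

For $0<\beta<\inf_k m_k/n_k$, we solve any finite number of these relations in lifts of circle homeomorphisms, with $t$ the translation by $2\beta$. A commutator of such lifts moves points by less than $2$, and this gives $\operatorname{scl}(t)\ge\beta$. The action need not be faithful, so we need no information about the structure of $G$.

The presentation and this argument are the new contribution. The four lemmas used are classical facts or slight variants of them, and each is proved in full below. Sections 2–4 contain the whole proof of Theorem A. Section 5 recovers Heuer's additional result on small cancellation groups.

## 2. Four elementary lemmas

The first lemma is due to Culler [Cu]; see also [B].

**Lemma 1.** *In any group, $[g,h]^{2j}$ is a product of $j+1$ commutators, for all $j\ge1$.*

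*Proof.* The identity $UVW=[UV,WU^{-1}]\,WVU$ shows that interchanging two blocks $U,W$ of a product multiplies its value by one commutator. One such interchange, with $U=Q^i$, $V=PQ$ and $W=P$, turns $P^iQ^i\,PQPQ$ into $P^{i+2}Q^{i+2}$. Hence $j$ interchanges turn $(PQ)^{2j}$ into $P^{2j}Q^{2j}$. For $P=ghg^{-1}$ and $Q=h^{-1}$, these two elements are $[g,h]^{2j}$ and $[g,h^{2j}]$. ∎

Let $H$ be the group of increasing homeomorphisms $h$ of $\mathbb R$ satisfying $h(z+1)=h(z)+1$. It contains the translations $T_s(z)=z+s$. The *displacement* $\delta_h(z)=h(z)-z$ of any $h\in H$ is $1$-periodic.

The second lemma is the estimate behind the Milnor–Wood inequality [M, W].

**Lemma 2.** *A commutator in $H$ moves every point by less than $2$.*

*Proof.* If $h\in H$ and $z\le z'<z+1$, then both $h(z')-h(z)$ and $z'-z$ lie in $[0,1)$. So any two values of $\delta_h$ differ by less than $1$. The commutator $[g,h]$ sends $hg(z)$ to $gh(z)$, and

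$$
gh(z)-hg(z)=\big(\delta_g(h(z))-\delta_g(z)\big)+\big(\delta_h(z)-\delta_h(g(z))\big).
$$

Each bracket has absolute value less than $1$. ∎

It is classical that $T_s$ is a commutator in $H$ when $|s|<1$ [W, EHN]. We need this for finitely many $s$ at once, in the following form.

**Lemma 3.** *Let $s_1,\dots,s_K\in(0,1)$. There are $a,g_1,\dots,g_K\in H$ such that $[g_k,a]=T_{s_k}$ and each $g_k$ is the identity near $0$.*

*Proof.* Choose $\varepsilon>0$ with $3\varepsilon<1-s_k$ for all $k$. Let $a\in H$ be affine on $[0,1-\varepsilon]$ and on $[1-\varepsilon,1]$, with

$$
a(0)=\varepsilon,\qquad a(1-\varepsilon)=2\varepsilon,\qquad a(1)=1+\varepsilon .
$$

On $[0,1]$, the function $\delta_a$ falls linearly from $\varepsilon$ to $3\varepsilon-1$ and then rises linearly back.

Fix $k$ and put $b=T_{s_k}a$. It suffices to find $g\in H$ that is the identity near $0$ and satisfies $ga=bg$, since then $[g,a]=ba^{-1}=T_{s_k}$.

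Both $\delta_a$ and $\delta_b=\delta_a+s_k$ are positive at $0$ and negative at $1-\varepsilon$, so each has exactly two zeros per period. Thus $a$ has fixed points $p<0<q<p+1$, moves the points of $(p,q)$ to the right, and moves those of $(q,p+1)$ to the left. The same holds for $b$, with fixed points $p'<0<q'<p'+1$.

Choose $c<0$ in $(p,q)\cap(p',q')$ so close to $0$ that $a(c)>0$, and hence also $b(c)>0$. Choose an increasing homeomorphism $f\colon[c,a(c)]\to[c,b(c)]$ that is the identity near $0$. For $j\in\mathbb Z$, the intervals $a^j[c,a(c)]$ tile $(p,q)$, and the intervals $b^j[c,b(c)]$ tile $(p',q')$. Setting

$$
g=b^jfa^{-j}\quad\text{on } a^j[c,a(c)]
$$

therefore defines an increasing homeomorphism $(p,q)\to(p',q')$ with $ga=bg$.

The same construction, with arbitrary fundamental intervals, defines $g\colon(q,p+1)\to(q',p'+1)$. Finally set $g(p)=p'$ and $g(q)=q'$, and extend by $g(z+1)=g(z)+1$. ∎

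The last lemma is a standard device for finite generation. It goes back to B. H. Neumann and H. Neumann [NN] for wreath products and to Fisher [F] for homeomorphisms. We use the form in [LM, Construction 2.3]; see also [CF].

**Lemma 4.** *If $g_1,\dots,g_K\in H$ are the identity near $0$, then there are $x,y,u\in H$ with $[x^{-k}yx^k,u]=g_k$ for $1\le k\le K$.*

*Proof.* The stabiliser of $0$ in $H$ is, by restriction, the group of all increasing homeomorphisms of $(0,1)$. In it the $g_k$ have compact support. We work in this group, and identify $(0,1)$ with a copy of $\mathbb R$ so that every $g_k$ is supported in $I=[1,2]$.

In this coordinate, let $x$ be the translation by $5$. Let $u$ be an increasing homeomorphism supported in $J=[0,4]$ with $u(1)=3$. The intervals $u^j(I)\subset J$ are pairwise disjoint, and so are the intervals $x^k(J)$. Define

$$
h_k=\prod_{j\ge0}u^jg_ku^{-j},\qquad y=\prod_{k=1}^K x^kh_kx^{-k}.
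$$

In each product the factors are supported in disjoint intervals. So each product is an increasing bijection, and hence a homeomorphism.

We have $h_k=g_k\cdot uh_ku^{-1}$, that is, $[h_k,u]=g_k$. Also $x^{-k}yx^k=h_ke_k$, where $e_k$ is supported outside $J$ and so commutes with $u$. Therefore $[x^{-k}yx^k,u]=[h_k,u]=g_k$. ∎

## 3. Proof of Theorem B

Put $\alpha=\inf_k m_k/n_k$.

**Upper bound.** By Lemma 1, $t^{n_kj}=[w_k,a]^{2m_kj}$ is a product of $m_kj+1$ commutators. Letting $j\to\infty$ gives $\operatorname{scl}_G(t)\le m_k/n_k$ for every $k$.

**Lower bound.** We may assume $\alpha>0$. Let $0<\beta<\alpha$, and suppose that $t^N$ is a product of $L$ commutators in $G$. It suffices to show that $L/N\ge\beta$.

This expression for $t^N$ follows from finitely many of the defining relations. So for some $K$ it holds in the group $G_K$ that has the same generators and only the first $K$ relations.

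Put $s_k=\beta n_k/m_k\in(0,1)$. Lemmas 3 and 4 give $a,x,y,u\in H$ with $[w_k,a]=T_{s_k}$ for all $k\le K$. Then

$$
[w_k,a]^{2m_k}=T_{2\beta n_k}=(T_{2\beta})^{n_k}\qquad(k\le K).
$$

These four elements, together with $t\mapsto T_{2\beta}$, therefore define a homomorphism $G_K\to H$. Hence the translation $T_{2\beta N}$ is a product of $L$ commutators in $H$. By Lemma 2, $2\beta N\le 2L$. ∎

## 4. Proof of Theorem A

**Every right-computable $\alpha\ge0$ occurs.** Enumerate the rationals greater than $\alpha$ effectively as $m_1/n_1,\ m_2/n_2,\dots$, with $m_k,n_k\ge1$. The group $G$ of Theorem B is then recursively presented, and $\operatorname{scl}_G(t)=\alpha$.

The remaining assertions are routine, and we argue much as in [H].

**Every finite value is right-computable.** In a recursively presented group, the words representing the identity can be enumerated. Given $g$, we can therefore enumerate all valid equations $g^N=[v_1,v_1']\cdots[v_L,v_L']$ with $N\ge1$, where the $v_i,v_i'$ are words. A rational $q$ exceeds $\operatorname{scl}(g)$ exactly when $L/N<q$ for one of these equations. So the set of such $q$ is recursively enumerable.

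**Computable and algebraic numbers.** Computable numbers are right-computable by definition. A real algebraic number $\alpha$ is computable. Indeed, fix a rational open interval containing $\alpha$ and no other root of its minimal polynomial $P$. For rational $q$ in that interval the sign of $P(q)$ decides whether $q>\alpha$. For other $q$ one compares with the endpoints.

**Addition.** A rational exceeds $\alpha+\beta$ exactly when it is the sum of a rational greater than $\alpha$ and a rational greater than $\beta$. So sums of right-computable numbers are right-computable.

**Subtraction.** We use Specker's example [S]. Let $A\subset\{1,2,\dots\}$ be recursively enumerable but undecidable, and let $A_j$ consist of the first $j$ elements enumerated. The rationals $\gamma_j=\sum_{i\in A_j}2^{-i}$ increase to $\gamma=\sum_{i\in A}2^{-i}\in(0,1)$. Hence $1-\gamma$ is right-computable, as is $1$.

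Suppose that their difference $\gamma$ were right-computable. Given $i$, we could search for an index $j$ and a rational $q>\gamma$ with $q-\gamma_j<2^{-i}$. Then $i\in A$ if and only if $i\in A_j$. This would decide $A$, a contradiction. ∎

## 5. Complement: small cancellation groups

Heuer also realises every non-negative real number in a small cancellation group [H, Corollary 3]. This follows from Theorem B by padding the relators with long commutators, as he does. No further lower bound is needed.

**Corollary.** *Every real $\alpha\ge0$ is the stable commutator length of an element of a finitely generated group given by an infinite $C'(1/6)$ presentation.*

*Proof.* Choose positive integers $m_k,n_k$ such that $m_k/n_k$ decreases to $\alpha$ and $n_k\to\infty$. Let $r_k$ be the reduced word $t^{-n_k}[w_k,a]^{2m_k}$, and choose integers $l_1<l_2<\cdots$ with $l_k\ge2|r_k|$. Define $\Gamma$ by adding generators $b_1,c_1,\dots,b_4,c_4$ to the presentation of Theorem B and replacing each $r_k$ by the cyclically reduced word

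$$
R_k=r_k\prod_{i=1}^4\,[\,b_i^{l_k},c_i^{l_k}\,].
$$

Killing the new generators maps $\Gamma$ onto $G$, so $\operatorname{scl}_\Gamma(t)\ge\operatorname{scl}_G(t)=\alpha$. By Lemma 1, $t^{n_k}$ is a product of $m_k+5$ commutators in $\Gamma$, so $\operatorname{scl}_\Gamma(t)\le\alpha$.

It remains to check $C'(1/6)$. The cyclic word $R_k^{\pm1}$ contains each of the sixteen blocks $b_i^{\pm l_k}$, $c_i^{\pm l_k}$ exactly once. A block together with its two neighbouring letters occurs at only one position among all the cyclic words $R_j^{\pm1}$: the length of the block determines $j$, and the letter after it determines the sign. So a piece of $R_k^{\pm1}$ meets at most two blocks. Its length is thus at most

$$
2l_k+|r_k|\le\tfrac52\,l_k<\tfrac{16}{6}\,l_k<\tfrac16|R_k|. \qquad ∎
$$

## References

[B] C. Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991), 109–150.

[C] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

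[CF] D. Calegari and M. Freedman, *Distortion in transformation groups*, with an appendix by Y. de Cornulier, Geom. Topol. 10 (2006), 267–293.

[Cu] M. Culler, *Using surfaces to solve equations in free groups*, Topology 20 (1981), 133–145.

[EHN] D. Eisenbud, U. Hirsch and W. Neumann, *Transverse foliations of Seifert bundles and self-homeomorphism of the circle*, Comment. Math. Helv. 56 (1981), 638–660.

[F] G. M. Fisher, *On the group of all homeomorphisms of a manifold*, Trans. Amer. Math. Soc. 97 (1960), 193–212.

[FL] F. Fournier-Facio and Y. Lodha, *Algebraic irrational stable commutator length in finitely presented groups*, arXiv:2110.06286.

[H] N. Heuer, *The full spectrum of scl on recursively presented groups*, arXiv:1909.01309.

[LM] F. Le Roux and K. Mann, *Strong distortion in transformation groups*, arXiv:1610.06720.

[M] J. Milnor, *On the existence of a connection with curvature zero*, Comment. Math. Helv. 32 (1958), 215–223.

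[NN] B. H. Neumann and H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 34 (1959), 465–479.

[S] E. Specker, *Nicht konstruktiv beweisbare Sätze der Analysis*, J. Symbolic Logic 14 (1949), 145–158.

[W] J. W. Wood, *Bundles with totally disconnected structure group*, Comment. Math. Helv. 46 (1971), 257–273.

[Z] D. Zhuang, *Irrational stable commutator length in finitely presented groups*, arXiv:0710.0026.
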